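# A theory of the bifurcation shifts between three models of a whirling string

Claude

*Autonomous unpublished manuscript*

## Abstract

The whirling of a driven wire becomes chaotic through a Hopf bifurcation, period doublings and a Shil'nikov homoclinic orbit. A recent numerical study measured, at two values of the scaled damping, how far these events move between the geometrically exact string, the two-mode Kirchhoff–Carrier equations and Miles' averaged equations. Here we derive the shifts. Let $\mu$ be the ratio of the modulation rate to the drive frequency. For the Kirchhoff–Carrier string with any finite number of modes, we prove that each nondegenerate Hopf, torus-doubling or homoclinic bifurcation is located by an asymptotic series in $\mu$, to within a zone thinner than any power of $\mu$. Averaging enters the series at order $\mu$, and modal truncation only at order $\mu^2$. A formal expansion shows that the Kirchhoff–Carrier approximation adds an offset proportional to the ratio of tension to axial stiffness. For the Hopf point all three coefficients are found in closed form at every damping. The averaging coefficients at the two published dampings are $-0.782$ and $-1.294$. With no fitted parameter they give the published two-mode Hopf points to within 0.0002 in the scaled detuning for $\mu\lesssim0.01$.

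## 1. Introduction

Drive a taut wire hard enough near its lowest resonance and its motion becomes elliptical. As the frequency is raised the ellipse pulsates, the pulsation doubles its period, and the sense of rotation begins to switch irregularly.

Narasimha reduced the exact equations of the string to the Kirchhoff–Carrier form [1], and Miles averaged the equations of the fundamental mode [2]. Johnson and Bajaj found modulated whirling, torus doubling and chaos in these reduced models [3,4]. O'Reilly located the homoclinic orbit that organizes the chaos [5].

Tufillaro recently followed this route numerically in the geometrically exact (GE) string, the two-mode model and the averaged equations [6]. He found that averaging displaces the local bifurcations by 0.7 to 1.2 times its small parameter, and the homoclinic bifurcation by up to nine times. The coefficients were measured rather than derived, and the estimates for the torus doublings and the homoclinic orbit were left unproved. His runs also could not separate the modal truncation from the Kirchhoff–Carrier approximation. He proposed second-order averaging as the next step.

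The closest theory is general rather than specific to the string. Averaging is known to capture Neimark–Sacker bifurcations [7,8] and hyperbolic tori [9]. Fiedler and Scheurle showed that rapid analytic forcing widens a homoclinic bifurcation into an exponentially thin zone [10]. The doubling of quasi-periodic tori has been treated by small-divisor methods [11]. Corrections to averaging are well known for a single Duffing oscillator; see, for example, Ref. [12]. In circular variables Miles' equations coincide with those of a Kerr ring resonator, whose eigenvalues are known explicitly [13]. We use ideas from all of these. We know of no derivation of the shifts for the string.

In this paper we obtain the leading error of each approximation. Let $\Delta$ be the scaled detuning, $\Delta_0$ a bifurcation point of Miles' equations, and $\kappa$ the ratio of tension to axial stiffness. We find

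$$
\begin{aligned}
\Delta_{\text{two-mode}}-\Delta_0&=C_1\mu+O(\mu^2),\\
\Delta_{\text{many-mode}}-\Delta_{\text{two-mode}}&=C_B\mu^2+O(\mu^3),\\
\lim_{\mu\to0}\Delta_{\text{GE}}-\Delta_0&=C_A\kappa+O(\kappa^2).
\end{aligned}\tag{1}
$$

The first two lines are proved. The third comes from a formal weakly nonlinear expansion. We report no simulations: every number below is either evaluated from a formula given here or quoted from Ref. [6].

Section 2 collects the general results we need, Sec. 3 defines the models, and Sec. 4 derives the corrected slow flows. Section 5 proves that the bifurcations persist and Sec. 6 evaluates the shifts. Section 7 explains which bifurcations are most sensitive.

## 2. Results from nonlinear dynamics

We use three standard facts and one lemma.

The first fact is *averaging to any order* [14, Sec. 2.9]. Let $dZ/d\theta=\mu F(Z,\theta,\Delta,\mu)$ be smooth and $2\pi$-periodic in $\theta$. For each $N$, on any bounded set, a periodic change of variables $Z=X+O(\mu)$ gives

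$$
X'=f_0+\mu f_1+\dots+\mu^{N-1}f_{N-1}+\mu^N\mathcal R(X,\theta,\Delta,\mu).\tag{2}
$$

The prime is $d/d\tau$ with $\tau=\mu\theta$. The $f_j$ do not depend on $\theta$, and $\mathcal R$ is smooth and periodic. Leading terms that are already independent of $\theta$ are unchanged, and the first term that depends on $\theta$ is replaced by its mean. Dropping $\mathcal R$ gives the *truncated flow*.

The second is the *persistence of a saddle* [15, Ch. IV]. Perturb a hyperbolic equilibrium by a time-dependent term which, with its first two derivatives in $(X,\Delta)$, is bounded by a small number $\rho$. Then exactly one solution stays near the equilibrium for all time. At each instant its local stable and unstable manifolds are within $O(\rho)$ of the unperturbed ones, in the $C^1$ sense in $(X,\Delta)$. No bound on the time derivative of the perturbation is needed.

The third concerns the *splitting function* $\beta$ of a homoclinic loop, the signed distance of the returning unstable manifold from the stable one. Its derivative with respect to any parameter is a fixed multiple of $\int\langle\psi,\partial f\rangle\,d\tau$. Here $\partial f$ is the derivative of the vector field and $\psi$ is the bounded solution of the adjoint variational equation [16, Sec. 6.4.1].

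Near a doubling a torus attracts only weakly, so we need to know how large a perturbation it survives. The lemma below is Hadamard's graph transform with the constants kept.

**Lemma.** *Consider the map*

$$
\xi\mapsto L\xi+n(\xi)+\mathcal R_1(\xi,\vartheta),\qquad
\vartheta\mapsto\vartheta+T(\xi)+\mathcal R_2(\xi,\vartheta).
$$

*Let $\mathcal R_1,\mathcal R_2$ be periodic in $\vartheta$ and bounded, with their first derivatives, by $\rho$. Let $n(0)=0$, $|Dn|\le k_0|\xi|$ and $|DT|\le k_0$. Let $L=L_s\oplus L_u$ with $\|L_s\|,\|L_u^{-1}\|\le1-\nu$, the norm of $\xi$ being the larger of the norms of its two parts. Put $r_0=\nu/[12(k_0+1)]$.*

*If $\rho\le\nu r_0/4$, there is a periodic invariant curve $\xi=g(\vartheta)$ whose size and Lipschitz constant are at most $r_0$. It is attracting if $L_u$ is absent, and unstable otherwise.*

*Proof.* Take any periodic $g$ within these bounds. The map $\varphi_g(\vartheta)=\vartheta+T(g)+\mathcal R_2(g,\vartheta)$ differs from the identity by a function with Lipschitz constant at most $\nu/12$, so it is invertible. On the graph of $g$, the function $F=n+\mathcal R_1$ has size and Lipschitz constant at most $\nu r_0/3$. Invariance means

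$$
g_s=(L_sg_s+F_s)\circ\varphi_g^{-1},\qquad g_u=L_u^{-1}(g_u\circ\varphi_g-F_u).
$$

The right sides have size and Lipschitz constant at most $(1-2\nu/3)r_0/(1-\nu/12)\le r_0$.

Changing $g$ by $\delta$ in the supremum norm changes $F$ by at most $\nu\delta/12$ and $\varphi_g$ by at most $(k_0+1)\delta$. The right sides therefore change by at most $(1-5\nu/6)\delta$, and the contraction has a fixed point.

For $|\xi|\le2r_0$, the offset $\xi-g(\vartheta)$ is mapped to $L(\xi-g)$ with an error at most $(\nu/4)|\xi-g|$. If $L_u$ is absent, all offsets shrink. Otherwise the offsets whose unstable part is the larger keep that property and grow. ∎

## 3. Three models of a whirling string

### 3.1. The geometrically exact string

Let the string have length $L$, rest tension $T_0$ and axial stiffness $K$, and put $\kappa=T_0/K$. Choose units in which $L=\pi$, $T_0=1$ and the transverse wave speed is 1. Write the position as $\mathbf r=(x+u,\mathbf v)$, with $\mathbf v\in\mathbb R^2$ the transverse displacement. The tension is $1+(|\mathbf r_x|-1)/\kappa$. Apart from damping and drive,

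$$
\mathbf r_{tt}=\partial_x\big[(1+\mathcal S)\,\mathbf r_x\big],\qquad
\mathcal S=\frac{1-\kappa}{\kappa}\,\frac{|\mathbf r_x|-1}{|\mathbf r_x|}.\tag{3}
$$

### 3.2. The Kirchhoff–Carrier string and its two-mode truncation

We use the scalings of Ref. [6]. The damping rate is $\sigma$, the drive frequency $\Omega$ and the linear fundamental $\omega_1$. A slow rate $c$ and a unit of displacement are chosen to normalize the cubic term and the drive. Then

$$
\gamma=\frac\sigma c,\qquad \Delta=\frac{\Omega^2-\omega_1^2}{2\Omega c},\qquad \mu=\frac c\Omega .
$$

The small parameter of Ref. [6] is $\varepsilon=c/\omega_1$, and $\mu=\varepsilon(\sqrt{1+\varepsilon^2\Delta^2}-\varepsilon\Delta)$. Using $\varepsilon$ in place of $\mu$ leaves the coefficients in Eq. (1) unchanged.

The Kirchhoff–Carrier approximation (step A) makes the tension uniform. With dots for derivatives in $\theta=\Omega t$, the amplitudes $q_n\in\mathbb R^2$ of the modes $\sin nx$ obey

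$$
\ddot q_n+2\mu\gamma\dot q_n+n^2\mathcal Tq_n=2\mu a_n\cos\theta\,\hat y,\qquad
\mathcal T=1-2\mu\Delta+4\mu\sum_{n=1}^M n^2|q_n|^2 .\tag{4}
$$

Here $\hat y=(1,0)$ and $a_1=1$. A point force at $x_d$ has $a_n=\sin n\phi/\sin\phi$, with $\phi=\pi x_d/L$. The modal truncation (step B) sets $M=1$, which is the two-mode model.

### 3.3. Miles' averaged equations

Write $q_1=\mathrm{Re}(Ue^{i\theta})$ with $U=(V,W)\in\mathbb C^2$, and let the dot product be bilinear. Define

$$
E=U\cdot\bar U,\quad S=U\cdot U,\quad J=\mathrm{Im}(\bar WV),\quad P=\tfrac14|S|^2=\tfrac14E^2-J^2,
$$

and $\mathcal N(U)=EU+\tfrac12S\bar U$. Then $4|q_1|^2q_1=\mathrm{Re}(2\mathcal Ne^{i\theta}+SUe^{3i\theta})$. Averaging (step C) gives Miles' equations,

$$
U'=f_0(U)=-\gamma U+i(\Lambda U+\Gamma\bar U-\hat y),\qquad \Lambda=E-\Delta,\quad \Gamma=\tfrac12S.\tag{5}
$$

The quantities $\Lambda$ and $\Gamma$ measure the mean and the second harmonic of the tension.

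## 4. Corrected slow flows

### 4.1. Averaging (step C)

Take $M=1$ and put

$$
q_1=\mathrm{Re}\big(Ue^{i\theta}+\tfrac\mu8SUe^{3i\theta}\big)+O(\mu^2).
$$

The second term balances the third harmonic at order $\mu$. The $O(\mu^2)$ terms are third and fifth harmonics, chosen to balance those harmonics at the next order.

A small addition $\delta q$ changes $4|q_1|^2q_1$ by $4|q_1|^2\delta q+8(q_1\cdot\delta q)q_1$. The third harmonic therefore feeds back a first harmonic of amplitude $\mu\mathcal N_3$, where $\mathcal N_3=\frac18(|S|^2U+2ES\bar U)$. The first-harmonic balance is

$$
2i(U'+\gamma U)-2\Delta U+2\mathcal N-2\hat y+\mu(U''+2\gamma U'+\mathcal N_3)=O(\mu^2).
$$

Hence

$$
U'=f_0+\tfrac{i\mu}2\big(Df_0[f_0]+2\gamma f_0+\mathcal N_3\big)+O(\mu^2),
$$

where $Df_0[\delta]=-(\gamma+i\Delta)\delta+iD\mathcal N[\delta]$. The ansatz and its derivative along this flow define a change of variables of the kind leading to Eq. (2).

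The substitution $U=X-\frac\mu2\mathcal N(X)$ adds $\frac\mu2(D\mathcal N[f_0]-Df_0[\mathcal N])$ to the vector field. All nonlinear damping and nonlinear forcing terms then cancel, and the coefficient of $\mu$ becomes

$$
-\tfrac i2(\gamma^2+\Delta^2)X+i\Delta\mathcal N+\tfrac12(\gamma-i\Delta)\hat y+\tfrac i2\big(\mathcal N_3-D\mathcal N[\mathcal N]\big).
$$

From $\bar X\cdot\mathcal N=E^2+\frac12|S|^2$ and $X\cdot\mathcal N=\frac32ES$ we get

$$
D\mathcal N[\mathcal N]=(3E^2+\tfrac54|S|^2)X+\tfrac52ES\bar X .
$$

The last term of the coefficient is thus $-i\,\partial H_6/\partial\bar X$, with

$$
H_6=\tfrac12E^3+\tfrac94EP=\tfrac{17}{16}E^3-\tfrac94EJ^2 .
$$

Finally, divide $X$ by the constant $1-\frac\mu2(\Delta-i\gamma)$ and call its components $V,W$ again. Up to $O(\mu^2)$,

$$
X'=-\gamma X+i\,\frac{\partial}{\partial\bar X}\big(h-2\hat\alpha\,\mathrm{Re}\,V\big),\qquad
h=-\hat\Delta E+\tfrac12E^2+P-\mu H_6,\tag{6}
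$$

where

$$
\hat\Delta=\Delta+\tfrac\mu2(\gamma^2+\Delta^2),\qquad \hat\alpha=1+\mu\Delta .
$$

In components, with $D=\hat\Delta-\frac32E+\mu(\frac{51}{16}E^2-\frac94J^2)$,

$$
\begin{aligned}
V'&=-\gamma V-iDV+(1-\tfrac94\mu E)JW-i\hat\alpha,\\
W'&=-\gamma W-iDW-(1-\tfrac94\mu E)JV .
\end{aligned}
$$

The corrected flow has the same form as Miles' equations.

### 4.2. Modal truncation (step B)

For $n\ge2$ put $\hat a_n=2a_n/(n^2-1)$ and

$$
q_n=\mu\big[\hat a_n\cos\theta\,\hat y+\mathrm{Re}(Y_ne^{in\theta})\big],\qquad
\dot q_n=\mu\big[-\hat a_n\sin\theta\,\hat y+\mathrm{Re}(inY_ne^{in\theta})\big].
$$

Then $\dot Y_n=O(\mu)$, so averaging applies. To leading order,

$$
\mathcal T-1=2\mu\Lambda+4\mu\,\mathrm{Re}(\Gamma e^{2i\theta}).
$$

The product of this with $\cos\theta$ is resonant only for $n=3$. Its second harmonic is not in parametric resonance with any mode $n\ge2$. Hence

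$$
Y_n'=(-\gamma+in\Lambda)Y_n+\delta_{n3}\,\tfrac{3i}4a_3\Gamma\,\hat y+O(\mu).\tag{7}
$$

At leading order every component decays at the rate $\gamma$, except the in-plane component $Y$ of $Y_3$, which is driven.

The higher modes add only $O(\mu^3)$ to $\mathcal T$, and so $O(\mu^2)$ to the slow flow of the fundamental. Taking the mean and the second harmonic of $\sum_{n\ge2}n^2|q_n|^2$ gives the additions

$$
\delta\Lambda=\mu^2\Big(4\Sigma+\sum_{n\ge2} n^2|Y_n|^2\Big),\qquad
\delta\Gamma=\mu^2\big(2\Sigma+\tfrac94a_3Y\big),\qquad
\Sigma=\sum_{n=2}^M\frac{n^2a_n^2}{(n^2-1)^2}.\tag{8}
$$

The leading effect of all the higher modes is therefore carried by one constant, $\Sigma$, and one complex variable, $Y$. For a point force the sum converges as $M\to\infty$. It equals 1.014 at $x_d=0.72L$ and 0.268 at $x_d=L/2$.

### 4.3. Kirchhoff–Carrier approximation (step A)

This calculation is formal. Like Refs. [17,18], it retains the longitudinal inertia. We assume that the free longitudinal vibrations have decayed and are not internally resonant.

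To cubic order Eq. (3) reads

$$
\mathbf v_{tt}=\big((1+\mathcal S)\mathbf v_x\big)_x,\qquad u_{tt}=u_{xx}+\mathcal S_x,\qquad
\mathcal S=\frac{1-\kappa}\kappa\Big(u_x+\tfrac12|\mathbf v_x|^2\Big).
$$

The ends are fixed, so $u_x$ has zero mean. The mean of $\mathcal S$ is then $(1-\kappa)/\kappa$ times the mean of $\frac12|\mathbf v_x|^2$. A component of $\frac12|\mathbf v_x|^2$ with wavenumber $k\ne0$ and frequency $\omega$ enters $\mathcal S$ multiplied by

$$
\frac{(1-\kappa)(k^2-\omega^2)}{k^2-\kappa\omega^2}.
$$

For $\mathbf v=q\sin x$ the nonuniform components are $(k,\omega)=(2,0)$ and $(2,2)$. The factor vanishes for the second, so

$$
\mathcal S=\frac{1-\kappa}{4\kappa}|q|^2+\frac{1-\kappa}{4}\langle|q|^2\rangle\cos2x ,
$$

where the brackets denote the mean over a period. The resulting force on the third mode oscillates at the fundamental frequency and is not resonant.

Projecting on $\sin x$ replaces the factor $|q|^2$ of the two-mode model by $(1-\kappa)(|q|^2+\frac\kappa2\langle|q|^2\rangle)$. As $\mu\to0$ the GE string therefore follows Eq. (6) with $\hat\alpha=1$ and

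$$
h=-\Delta E+(1-\kappa)\big[\tfrac12(1+\tfrac\kappa2)E^2+P\big].\tag{9}
$$

## 5. Qualitative agreement of the models

We consider three kinds of bifurcation of Miles' equations at $\Delta=\Delta_0$.

- **(H)** A simple complex pair of eigenvalues of a steady whirl crosses the imaginary axis at nonzero speed. The other pair is stable.
- **(P)** A stable periodic orbit undergoes a supercritical period doubling. A simple multiplier crosses $-1$ at nonzero speed, the cubic coefficient is nonzero, and the other nontrivial multipliers lie inside the unit circle.
- **(S)** A hyperbolic planar state with one unstable direction has a homoclinic loop, and $d\beta/d\Delta\ne0$.

Condition (H) is verified in Sec. 6. For (P) and (S) the evidence is numerical [3,5,6], and we take them as hypotheses.

**Theorem.** *Fix $\gamma>0$, $M$ and the $a_n$, and assume (H), (P) or (S). There are numbers $C_1,C_2,\dots$ and, for each $j$, a constant $K_j$ such that for small $\mu$ the interval*

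$$
\mathcal I_j:\quad|\Delta-\Delta_0-C_1\mu-\dots-C_j\mu^j|\le K_j\mu^{j+1}
$$

*contains the corresponding bifurcation of Eq. (4). More precisely, for $\Delta$ in a fixed neighbourhood of $\Delta_0$:*

- *Under (H), the periodic whirl has a pair of Floquet multipliers on the unit circle at exactly one $\Delta$, and this value lies in $\mathcal I_j$.*
- *Under (P), there is an attracting invariant torus on one side of $\mathcal I_j$. On the other side there are an unstable torus and an attracting doubled torus.*
- *Under (S), the values of $\Delta$ at which the planar periodic motion has a homoclinic orbit following the loop once form a nonempty closed interval, possibly a point, inside $\mathcal I_j$.*

*The coefficient $C_1$ is the first-order shift in Eq. (6), and does not depend on $M$ or the $a_n$. The coefficient $C_2$ exceeds its two-mode value by $C_B$, where $C_B\mu^2$ is the leading shift produced in Eq. (5) by Eqs. (7) and (8).*

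*If the drive has no harmonics above $M$, these motions solve the Kirchhoff–Carrier partial differential equation exactly. They are linearly stable to all the omitted modes.*

*Proof.* **The truncated flow.** First apply to $U$ the transformation that averages the two-mode model to order $N$. Then average the whole system. The remaining $\theta$-dependence in the equation for the fundamental is $O(\mu^2)$, so the truncated flow is

$$
X'=f_{\text{two-mode}}(X;\Delta,\mu)+\varsigma\,g(X,Y_2,\dots,Y_M;\Delta,\mu),\qquad\varsigma=\mu^2,
$$

together with Eq. (7) and its higher-order terms. At $\mu=0$ the term $\varsigma g$ is given by Eq. (8).

Treat $\varsigma$ as an independent parameter. At $\varsigma=0$ the equation for $X$ is closed, and the $Y_n$ contract at the rate $\gamma+O(\mu)$. Each equilibrium, periodic orbit or loop of the $X$ equation then lifts uniquely, and the added directions are stable. The critical eigenvalue, the critical multiplier and the splitting function are unchanged by the lift.

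The implicit function theorem gives a smooth bifurcation value $\tilde\Delta(\mu,\varsigma)$, which at $\varsigma=0$ is that of the truncated two-mode flow. Put $\Delta_N(\mu)=\tilde\Delta(\mu,\mu^2)$. Raising $N$ changes the truncated flow, and hence $\Delta_N$, by $O(\mu^N)$. The Taylor coefficients of $\Delta_N$ thus define $C_1,C_2,\dots$, with $C_B=\partial_\varsigma\tilde\Delta(0,0)$. This proves the statements about the coefficients.

It remains to restore the remainder in Eq. (2). Take $N=2j+4$, and now let $X$ denote all the slow variables.

**Case (H).** The map over one drive period is $X+2\pi\mu\Phi(X,\Delta,\mu)$. The function $\Phi$ is smooth up to $\mu=0$, where it equals the averaged field. The implicit function theorem gives a fixed point, with critical multiplier $1+2\pi\mu\lambda$ for a smooth $\lambda(\Delta,\mu)$.

The multiplier has unit modulus when $\mathrm{Re}\,\lambda+\pi\mu|\lambda|^2=0$. This equation has a unique simple root near $\Delta_0$. The remainder changes $\Phi$ by $O(\mu^N)$, so the root is $\Delta_N+O(\mu^N)$.

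**Case (P).** Take a section transverse to the periodic orbit, with coordinate $\xi$. Let $\vartheta$ be the slow time of crossing, modulo $2\pi\mu$. Centred on a fixed point of the truncated flow's return map, the full return map has the form of the Lemma. A derivative in $\vartheta$ costs one factor $1/\mu$, so $\rho=O(\mu^{N-1})$.

The critical multiplier is simple and separated from the others, so adapted norms and $k_0$ can be chosen uniformly. On either side of $\Delta_N$ we may take $\nu$ proportional to $|\Delta-\Delta_N|$. The Lemma applies when $\mu^{N-1}$ is at most a small multiple of $\nu^2$. This holds for $|\Delta-\Delta_N|\ge\mu^{j+1}$ and small $\mu$. Flowing the invariant curve gives a torus, attracting on one side and unstable on the other.

On the unstable side the truncated return map has a stable orbit of period two. Its critical multiplier lies below 1 by an amount of order $|\Delta-\Delta_N|$, and its two points are of order $|\Delta-\Delta_N|^{1/2}$ apart [16, Ch. 4]. Apply the Lemma to the second iterate at one of these points. The resulting curve and its image lie within $O(\nu)$ of different points, so they are disjoint. Together they generate the attracting doubled torus.

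**Case (S).** By the persistence of saddles, the planar state continues as a unique nearby solution. Uniqueness makes it periodic and planar.

Fix a small value of the unstable coordinate. For each drive phase $\theta_0$, exactly one point of the local unstable manifold has this value. Every orbit on that branch of the manifold passes through one such point. Follow the point for a fixed slow time, long enough for it to return near the saddle. Let $\beta(\Delta,\theta_0)$ be its signed distance from the local stable manifold at that instant.

By Gronwall's inequality, $\beta$ and $\partial_\Delta\beta$ differ from those of the truncated flow by $O(\mu^N)$, uniformly in $\theta_0$. So for each $\theta_0$ there is exactly one zero, $\Delta(\theta_0)=\Delta_N+O(\mu^N)$. It is continuous in $\theta_0$, and the continuous image of a circle in the line is a closed interval.

**The omitted modes.** If $a_n=0$ for $n>M$, then $q_n=0$ solves those equations exactly. These modes enter $\mathcal T$ quadratically, so their linearization decouples:

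$$
\ddot y+2\mu\gamma\dot y+n^2\mathcal Ty=0 .
$$

Put $\chi=2\mu\gamma+\dot{\mathcal T}/(2\mathcal T)$ and

$$
e_0=\mathcal T^{-1/2}|\dot y|^2+n^2\mathcal T^{1/2}|y|^2,\qquad e=e_0+\chi\mathcal T^{-1/2}\,y\cdot\dot y .
$$

Differentiation gives

$$
\dot e=-2\mu\gamma e_0+(\dot\chi-\chi^2)\,\mathcal T^{-1/2}\,y\cdot\dot y .
$$

On the motions above $\chi$ and $\dot\chi$ are $O(\mu)$, and $|y\cdot\dot y|\le e_0/(2n)$. Hence $\dot e\le-\mu\gamma e$ for all $n$ above some $n_0$ independent of $\mu$. The finitely many remaining modes decay by Eq. (7). ∎

## 6. Quantitative comparison of the three models

### 6.1. The Hopf condition

Equations (6) and (9) both have $h=h(E,P)$ with $h_{PP}=0$, so we treat them together. Subscripts on $h$ denote derivatives.

Put $z_\pm=(V\pm iW)/\sqrt2$ and $I_\pm=|z_\pm|^2$. Then $E=I_++I_-$, $P=I_+I_-$ and

$$
z_\pm'=(-\gamma+ih_\pm)z_\pm-i\hat\alpha/\sqrt2,\qquad h_\pm=\partial h/\partial I_\pm .
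$$

Define

$$
d=-h_E,\quad b=h_P,\quad r=h_{EE}/b,\quad k=h_{EP}/b^2,
$$

and

$$
p=\gamma^2+d^2,\quad\mathcal E=bE,\quad m=\mathcal E-2d .
$$

Then $h_\pm=bI_\mp-d$. A steady state has $I_\pm(\gamma^2+h_\pm^2)=\hat\alpha^2/2$. For a whirl $I_+\ne I_-$, and the difference and the sum of these two equations give

$$
b^2P=p,\qquad m=\frac{1+\eta}{2p},\qquad 1+\eta=\hat\alpha^2b.\tag{10}
$$

Perturb $z_\pm$ by the factor $1+x_\pm+iy_\pm$, with time dependence $e^{(\lambda-\gamma)\tau}$. Then

$$
\lambda x_\pm=-h_\pm y_\pm,\qquad(\lambda^2+Q)x=0,\qquad Q_{jl}=h_j(h_j\delta_{jl}+2h_{jl}I_l),\quad j,l\in\{+,-\}.
$$

The entries follow from $h_{\pm\pm}I_\pm=rbI_\pm+2kp$ and $h_{+-}=b(1+r+k\mathcal E)$. To first order in $k$, we find $\det Q=\Pi B$ and $\frac12\mathrm{tr}\,Q+2\gamma^2=R$, where

$$
\begin{aligned}
\Pi&=h_+h_-=\gamma^2-dm,\\
B&=2m^2+5dm-12d^2-15\gamma^2+2(r-1)(m^2+3dm-4d^2-6\gamma^2)-4kp(4d+m),\\
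R&=\tfrac12m^2+3\gamma^2+(r-1)(2\gamma^2-dm)+2kpm .
\end{aligned}
$$

At a Hopf point the four roots are $\lambda=\pm\gamma\pm i\omega$. Hence

$$
G\equiv\Pi B-R^2=0,\qquad\omega^2=R-\gamma^2 .\tag{11}
$$

Nearby, $G=8R\gamma(\mathrm{Re}\,\lambda-\gamma)$ to first order.

Miles' equations have $r=1$ and $k=\eta=0$. Equation (11) is then a single equation for $d$, and $\Delta_0=3d+m$. At its root the partial derivatives of $G$ are

$$
\begin{aligned}
G_d&=-mB+\Pi(5m-24d),\\
G_m&=-dB+\Pi(4m+5d)-2Rm,\\
G_r&=2\Pi(m^2+3dm-4d^2-6\gamma^2)-2R(2\gamma^2-dm),\\
G_k&=-4p\Pi(4d+m)-2R .
\end{aligned}
$$

Equation (10) gives $\delta m=m\eta-4dm^2\delta d$. Solving $\delta G=0$, we obtain

$$
\delta(3d+m)=c_\eta\eta+c_r(r-1)+c_kk,\tag{12}
$$

where

$$
Z=\frac{3-4dm^2}{G_d-4dm^2G_m},\qquad c_\eta=m(1-ZG_m),\qquad c_r=-ZG_r,\qquad c_k=-ZG_k .
$$

The other eigenvalues are $-2\gamma\pm i\omega$, so (H) holds whenever $Z$ is finite and nonzero. Table 1 lists the values at the onset of modulation.

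**Table 1.** Constants of the Hopf point, evaluated from Eqs. (10)–(15). The constant $c_w$ is defined in Sec. 6.3.

| $\gamma$ | $d$ | $m$ | $\Delta_0$ | $Z$ | $c_\eta$ | $c_r$ | $c_k$ | $c_w$ | $C_1$ | $C_A$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 0.45 | 0.59762 | 0.89342 | 2.68627 | 0.1081 | 1.1007 | −0.0455 | −0.0458 | −1.1443 | −0.782 | −0.079 |
| 0.50 | 0.62129 | 0.78616 | 2.65003 | 0.2194 | 0.8264 | −0.0951 | 0.0293 | −2.4574 | −1.294 | 0.140 |
| 0.55 | 0.76957 | 0.55883 | 2.8675 | 0.893 | −1.867 | −0.256 | 0.417 | −13.02 | −5.40 | 2.79 |

### 6.2. Averaging (step C)

For Eq. (6), to first order in $\mu$,

$$
b=1-\tfrac94\mu\mathcal E,\quad r=1-\tfrac34\mu\mathcal E,\quad k=-\tfrac94\mu,\quad\eta=\mu(2\Delta_0-\tfrac94\mathcal E).
$$

The definition of $d$ gives $\hat\Delta=3d+m+\mu(\frac34\mathcal E^2-\frac94p)$. Equation (12) then yields

$$
C_1=c_\eta\big(2\Delta_0-\tfrac94\mathcal E\big)-\tfrac34c_r\mathcal E-\tfrac94c_k+\tfrac34\mathcal E^2-\tfrac94p-\tfrac12(\gamma^2+\Delta_0^2).\tag{13}
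$$

Table 2 compares $\Delta_0+C_1\mu$ with the Floquet values of Ref. [6]. Miles' equations miss those values by 0.004 to 0.022. Equation (13) leaves at most 0.0002 at the two smaller damping rates, and 0.0009 at the largest. The slopes $-0.73$ and $-1.20$ fitted in Ref. [6] are averages over a finite range of $\varepsilon$; the limiting slopes are $-0.782$ and $-1.294$.

The same flow corrects the planar saddle focus. Set $I_\pm=E/2$, so that $h_+=h_-=h_0$. The symmetric and antisymmetric eigenvectors of $Q$ give the spiral frequency $\omega_s$ and the unstable rate $\lambda_u$:

$$
\begin{gathered}
h_0=\tfrac32E-\hat\Delta-\tfrac{51}{16}\mu E^2,\qquad E(\gamma^2+h_0^2)=\hat\alpha^2,\\
\omega_s^2=h_0\big(h_0+3E-\tfrac{51}4\mu E^2\big),\qquad(\lambda_u+\gamma)^2=h_0\big(E-h_0-\tfrac94\mu E^2\big).
\end{gathered}
$$

Linearize about the averaged homoclinic values of Ref. [6], $\Delta=3.0783$ and $3.4032$. At $\gamma=0.45$,

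$$
\lambda_u=0.4933+0.543\mu+0.062\,\delta\Delta,\qquad\omega_s=1.8843-3.458\mu-0.019\,\delta\Delta .
$$

At $\gamma=0.50$,

$$
\lambda_u=0.4049+0.605\mu+0.007\,\delta\Delta,\qquad\omega_s=1.7440-3.296\mu-0.095\,\delta\Delta .
$$

These account for the observed fall of the Shil'nikov ratio $\gamma/\lambda_u$ by a fraction of about $\varepsilon$.

**Table 2.** Predictions for the two-mode string, with the values of Ref. [6] in parentheses. The column $\mu$ refers to the Hopf point. For $\lambda_u$ and $\omega_s$, both $\mu$ and $\delta\Delta$ are taken at the published homoclinic point.

| $\gamma$ | $\sigma$ (s⁻¹) | $\mu$ | Hopf point | $\lambda_u$ | $\omega_s$ |
|---|---|---|---|---|---|
| 0.45 | 1 | 0.00507 | 2.6823 (2.6823) | 0.496 (0.496) | 1.867 (1.866) |
| 0.45 | 2 | 0.01000 | 2.6785 (2.6785) | 0.498 (0.498) | 1.850 (1.848) |
| 0.45 | 4 | 0.01947 | 2.6711 (2.6714) | 0.502 (0.502) | 1.818 (1.818) |
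| 0.50 | 1 | 0.00457 | 2.6441 (2.6440) | 0.407 (0.407) | 1.733 (1.732) |
| 0.50 | 2 | 0.00903 | 2.6383 (2.6385) | 0.410 (0.409) | 1.722 (1.719) |
| 0.50 | 4 | 0.01763 | 2.6272 (2.6281) | 0.414 (0.413) | 1.700 (1.698) |

### 6.3. Kirchhoff–Carrier approximation and modal truncation (steps A and B)

For step A, Eq. (9) has $\eta=-\kappa$, $r=1+\kappa/2$, $k=0$ and $\Delta=d+r\mathcal E$. Thus

$$
C_A=-c_\eta+\tfrac12(c_r+\mathcal E).\tag{14}
$$

The wire of Ref. [6] has $\kappa=7.6\times10^{-4}$. The offset is $-0.00006$ at $\gamma=0.45$ and $+0.00011$ at $\gamma=0.50$. It is small, but it does not vanish with $\mu$.

For step B we work per unit $\mu^2$. At the steady whirl,

$$
\Gamma_0=z_+z_-=-(d+i\gamma),\qquad Y=\frac{3a_3\Gamma_0}{4(3d-i\gamma)} .
$$

Write the steady values of Eq. (8) as $\delta\Lambda=\ell$ and $\delta\Gamma=w\Gamma_0$, with $w=w_r+iw_i$. Then

$$
\ell=4\Sigma+\ell_3,\quad \ell_3=\frac{81a_3^2p}{16(9d^2+\gamma^2)},\qquad
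w=-\frac{2\Sigma}{d+i\gamma}+w_3,\quad w_3=\frac{27a_3^2}{16(3d-i\gamma)} .
$$

First hold $Y$ at its steady value. With $d=-\Lambda$, the whirl obeys $I_\pm|(1+w)I_\mp-d+i\gamma|^2=\frac12$. To first order, with $\mathcal E=2d+m$ as before,

$$
P=(1-2w_r)p,\quad E=(1-w_r)\mathcal E,\quad\eta=w_r-2\gamma w_i/m,\quad\Delta=d+E+\ell .
$$

The linearized equations are

$$
(x_\pm+iy_\pm)'=\big[-\gamma+i(\Lambda+I_\mp)\big](x_\pm+iy_\pm)+i\big[\delta E+2I_\mp x_\mp+wI_\mp(x_\mp-iy_\mp)\big],
$$

where $\delta E=2\sum I_\pm x_\pm$. They are still Hamiltonian apart from the damping. Reversing $y_\pm$ and $\lambda$ shows that the characteristic polynomial is even in $w_i$. To first order, therefore,

$$
\begin{aligned}
\mathrm{tr}\,Q&=2d^2-4dE+E^2+2P-8Pw_r,\\
\det Q&=(d^2-dE+P)(d^2-3dE+2E^2-15P-8Pw_r).
\end{aligned}
$$

At fixed $d$ and $m$ this changes $G$ by $G_ww_r$, where

$$
G_w=B(d\mathcal E-2p)+\Pi\big[22p-\mathcal E(4\mathcal E-3d)\big]+R(2m\mathcal E+12p),\qquad c_w=-ZG_w .\tag{15}
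$$

Now let $Y$ respond to the modulation. Take the critical eigenvector of Sec. 6.1, with $\lambda=\gamma+i\omega$, and put $\zeta=\sum(x_\pm+iy_\pm)$ and $\tilde\zeta=\sum(x_\pm-iy_\pm)$. By Eq. (7), the relative perturbations of $Y$ and $\bar Y$ are

$$
\Upsilon=\frac{3i\,\delta E+(\gamma+3id)\zeta}{\lambda+3id},\qquad
\tilde\Upsilon=\frac{-3i\,\delta E+(\gamma-3id)\tilde\zeta}{\lambda-3id}.
$$

They add $i[\ell_3(\Upsilon+\tilde\Upsilon)+I_\mp w_3\Upsilon]$ to the equation for $x_\pm+iy_\pm$. Eliminate $y_\pm$ and project on the left null vector $I_\pm x_\pm/h_\pm$ of $\lambda^2+Q$. The eigenvalue moves by

$$
\delta\lambda=-\frac{\Upsilon(pw_3\zeta+\ell_3\delta E)+\tilde\Upsilon(p\bar w_3\tilde\zeta+\ell_3\delta E)}{4\lambda\sum I_\pm x_\pm^2/h_\pm}.
$$

Adding the two contributions,

$$
C_B=\ell+(c_\eta+c_w-\mathcal E)w_r-\frac{2\gamma c_\eta}{m}w_i-8R\gamma Z\,\mathrm{Re}\,\delta\lambda .\tag{16}
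$$

At $\gamma=0.45$ and $0.50$ the eigenvectors have $x_-/x_+=-4.275+2.267i$ and $-3.510+2.482i$. These give $\mathrm{Re}\,\delta\lambda=-2.160a_3^2$ and $-2.085a_3^2$, and so

$$
C_B=6.771\,\Sigma-0.459\,a_3^2\quad(\gamma=0.45),\qquad C_B=9.497\,\Sigma-0.527\,a_3^2\quad(\gamma=0.50).
$$

For $x_d=0.72L$ we have $a_3^2=0.391$, and $C_B$ tends to 6.69 and 9.42 as $M\to\infty$. At these two Hopf points the leading error of step B exceeds that of step A once $\mu>0.0035$. This includes all the runs in Table 2, although Ref. [6] expected step B to be the smaller.

**Table 3.** Hopf point of the GE string minus that of the two-mode string, at $\sigma=1$, 2 and 4 s⁻¹.

| $\gamma$ | $C_A\kappa+C_B\mu^2$ | Ref. [6] |
|---|---|---|
| 0.45 | 0.0001, 0.0006, 0.0025 | −0.0012, 0.0003, 0.0046 |
| 0.50 | 0.0003, 0.0009, 0.0030 | −0.0004, 0.0007, 0.0049 |

The agreement in Table 3 is only partial. Step B supplies a little over half of the gap at the largest damping rate. In the stiffened runs of Ref. [6], which hold the amplitude fixed, the gap rises by about 0.002 between $\sigma=1$ and 4 s⁻¹, against a predicted 0.0024. We cannot account for the rest. We have not computed the term of order $\kappa\mu$. The published scheme also keeps only two longitudinal modes, and its stiffened runs used a higher sample rate.

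## 7. Why some bifurcations are more sensitive

The structure of Eq. (6) gives a compact formula for the homoclinic shift. Let $\langle A,B\rangle=\mathrm{Re}(\bar A\cdot B)$. The flow is Hamiltonian apart from uniform damping, so any two solutions of the variational equation satisfy

$$
\langle i\delta_1,\delta_2\rangle'=-2\gamma\langle i\delta_1,\delta_2\rangle .
$$

Hence $\psi=e^{2\gamma\tau}i\delta$ solves the adjoint equation whenever $\delta$ solves the variational one.

The bounded $\psi$ along the loop decays as $e^{-\lambda_u\tau}$ for $\tau\to+\infty$. It therefore comes from the solution $\delta$ that decays at the fastest rate, $2\gamma+\lambda_u$. A change $H$ in the Hamiltonian contributes $\frac12e^{2\gamma\tau}DH[\delta]$ to the integrand of Sec. 2. Taking the ratio of the derivatives of $\beta$ in $\mu$ and in $\Delta$ gives

$$
C_1=-\tfrac12(\gamma^2+\Delta_0^2)-\frac{\int e^{2\gamma\tau}\,D\big(H_6+2\Delta_0\,\mathrm{Re}\,V\big)[\delta]\,d\tau}{\int e^{2\gamma\tau}\,DE[\delta]\,d\tau}.\tag{17}
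$$

Both integrals run along the loop of Miles' equations. The numerator supplies the change in splitting that had to be measured from string simulations in Ref. [6]. For a period doubling, $C_1=-\partial_\mu\varrho/\partial_\Delta\varrho$, where $\varrho$ is the critical multiplier of Eq. (6).

Large shifts are not peculiar to global bifurcations. Any of the three kinds is the zero of a function $\beta(\Delta,\gamma,\mu)$. Wherever $\partial_\gamma\beta\neq0$,

$$
C_1=\frac{\partial_\mu\beta}{\partial_\gamma\beta}\,\frac{d\Delta_0}{d\gamma}.
$$

The shift is thus amplified where the bifurcation curve is steep in the $(\gamma,\Delta)$ plane. The homoclinic curve is steep: it moves by 0.325 between $\gamma=0.45$ and $0.50$, while the Hopf curve moves by 0.036.

At larger damping the Hopf curve is steep too. Table 1 gives $C_1=-5.4$ at $\gamma=0.55$, comparable to the large homoclinic coefficients of Ref. [6]. The Hopf curve turns back at $\gamma\approx0.5588$, where $d\approx0.937$ and the denominator of $Z$ vanishes. The combination $mG_m\eta+G_r(r-1)+G_kk$ is about $6.5\mu$ there, so $C_1$ diverges. The rule that local bifurcations have coefficients of order one holds only away from such turning points.

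## 8. Discussion

The three approximations can be distinguished by what they depend on. The leading error of step C is the same for every wire and every drive point. That of step B depends on the drive point but not on the stiffness. That of step A depends on the stiffness and persists at vanishing amplitude.

This suggests a direct test. Moving the drive from $0.72L$ to the midpoint, at the same scaled parameters, should lower $C_B$ from 6.69 to 1.36 at $\gamma=0.45$. The coefficients $C_1$ and $C_A$ should not change.

Several limits remain.

- We have not evaluated Eq. (17) or the period-doubling coefficient, since both need orbits that are known only numerically. The theorem is conditional on (P) and (S) in those two cases.
- The theorem is asymptotic and gives no explicit range of $\mu$. It does not describe the interior of the thin zones, the accumulation of doublings or the crisis.
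- For a point force it covers every finite $M$, and the coefficient $C_B$ converges as $M\to\infty$. We have not shown that the remainders are uniform in $M$. Recent invariant-manifold results for continua [19] do not close this gap, because they require damping that grows with the mode number.
- The treatment of the GE string is formal and omits bending stiffness.

## 9. Conclusions

The nondegenerate Hopf, period-doubling and homoclinic bifurcations of Miles' equations persist in the Kirchhoff–Carrier string with any finite number of modes. Each is confined to a zone thinner than any power of $\mu$. The first correction comes from one sextic term and from changes in the detuning and the drive. The higher modes enter one order later, through the constant $\Sigma$ and the third mode. The exact geometry formally adds an offset of order $T_0/K$.

For the Hopf point, Eqs. (13), (14) and (16) give all three coefficients at any damping for which the bifurcation is nondegenerate. They replace the fitted slopes, separate the two approximations that the simulations could not, and show that a local bifurcation can be as sensitive as a global one.
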